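\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\norm[2]{\Vert #1\Vert_{#2}}
\newcommand\dmu{\,\mathrm{d}\mu}
\newcommand\Fc{F^C_c}
\newcommand\R{\mathbb{R}}

\title{An elementary proof of the equivalence of\\
finite and infinite atomic norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mauceri and Meda proved that, on a space of homogeneous type, the $H^1$ norm of a finite linear combination of atoms can be computed, up to a constant, from finite decompositions alone. The atoms may be $(1,q)$-atoms with $q<\infty$ or, if the space is locally compact, continuous $(1,\infty)$-atoms with compact support. We give a short direct proof, which uses no duality, no maximal functions and no previous result on Hardy spaces. It rests on the fact that a circulation on a finite graph is a sum of cycles, and it covers locally doubling spaces too.
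\end{abstract}

\section{Introduction}

Let $1<q\le\infty$, and let $f$ be a finite linear combination of $(1,q)$-atoms on $\R^d$. There are two natural ways to measure the size of $f$ by means of the quantity
$$
\inf\Bigl\{\sum_k|\lambda_k| : f=\sum_k\lambda_k a_k,\ \text{each $a_k$ a $(1,q)$-atom}\Bigr\}.
$$
If infinite sums are allowed, this is the Hardy space norm $\norm{f}{H^{1,q}}$. If only finite sums are allowed, it is denoted by $\norm{f}{F^q}$. A uniform bound for a linear operator on atoms gives continuity for the second norm, whereas one usually needs continuity for the first. When $q=\infty$ the two norms are inequivalent, by an example of Y.~Meyer; see \cite{Bow}.

Meda, Sj\"ogren and Vallarino \cite{MSV} showed that they are equivalent when $q<\infty$, and also when $q=\infty$ if all the atoms in the finite sums are continuous. They work with the particular decomposition furnished by the grand maximal function. This method was carried over to $RD$-spaces in \cite{GLY}, and later, with the aid of Calder\'on reproducing formulae, to spaces without reverse doubling in \cite{HHLLYY}. Ricci and Verdera \cite{RV} studied the problem in $\R^d$ by duality.

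The closest work to this note is that of Mauceri and Meda \cite{MM}, who obtained the equivalence on spaces of homogeneous type. Theirs is the simplest earlier proof we know. They identify the dual of the space of finite combinations with $BMO$, and conclude by the Hahn--Banach theorem and the $H^1$--$BMO$ duality theorem of \cite{CW}. For continuous atoms the identification requires the Riesz representation theorem, the Lebesgue--Radon--Nikodym theorem, and a lemma to the effect that measures of bounded mean oscillation have no singular part.

Our aim is to prove their theorem \cite[Thm~3.2]{MM} without any of these tools. Take an arbitrary atomic decomposition of $f$ and stop after $N$ terms. The remainder is small in $L^1$, but we have no useful control of its support or its height. We show in Lemma~\ref{l: trim} that the $N$ terms can be \emph{trimmed}, without losing their cancellation, so that the remainder becomes pointwise dominated by $|f|$ and stays small in $L^1$. If $q<\infty$, the theorem follows at once by dominated convergence. For continuous atoms one finite partition of unity is needed in addition.

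The plan of writing $f$ as a finite sum plus a remainder controlled by dominated convergence comes from \cite{MSV}. The covering step in Proposition~\ref{p: rem}, which is our only use of doubling, parallels the one in \cite[Lemma~2.6]{MM}. The trimming lemma plays the part that the truncation of $BMO$ functions plays in the classical proof of the duality theorem. Its proof combines two well known devices: the product formula for the Riesz decomposition of nonnegative functions, and the cycle decomposition of network flows \cite[Section~3.5]{AMO}. We have not found them applied to this problem before.

\section{Notation and preliminaries}

Throughout Sections 2 and 3, $(M,\rho,\mu)$ is a space of homogeneous type in the sense of \cite{CW}. Thus $\rho$ is a quasi-distance, with $\rho(x,y)\le\kappa\,(\rho(x,z)+\rho(z,y))$, and the balls centred at a point form a basis of open neighbourhoods of it.\footnote{Nothing is lost by taking balls to be open. Every quasi-distance is equivalent to one whose balls are open \cite[Thm~2]{MS}, and by doubling such a change alters the norms below by bounded factors.} The measure $\mu$ is a regular Borel measure, positive and finite on balls. We write $B^*$ for the ball concentric with $B$ and with $3\kappa^2$ times its radius, and state the doubling condition as
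$$
\mu(B^*)\le D\,\mu(B).
$$
As in \cite{MM}, we take $\mu(M)=\infty$, so that there is no constant atom. For an open set $U$, $C_c(U)$ is the space of continuous functions on $M$ whose support is a compact subset of $U$.

\begin{definition}
Let $1<q\le\infty$ and $1/q+1/q'=1$. A \emph{$(1,q)$-atom} is a function $a$ supported in a ball $B$, such that $\int a\dmu=0$ and $\norm{a}{q}\le\mu(B)^{-1/q'}$.

The space $H^{1,q}(M)$ consists of the sums $f=\sum_{k\ge1}\lambda_ka_k$, where the $a_k$ are $(1,q)$-atoms and $\sum_k|\lambda_k|<\infty$. The norm of $f$ is the infimum of $\sum_k|\lambda_k|$ over these representations. We write $H^1$ for $H^{1,\infty}$.

The normed space $F^q(M)$ is defined in the same way with finite sums, and $\Fc(M)$ with finite sums of $(1,\infty)$-atoms that belong to $C_c(M)$.
\end{definition}

To treat both cases together, we let $F$ stand for $F^q(M)$ if $q<\infty$ and for $\Fc(M)$ if $q=\infty$, and we call the corresponding atoms \emph{$F$-atoms}. Atoms have $L^1$ norm at most $1$, so atomic series converge in $L^1$ and
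\begin{equation}\label{f: trivial}
\norm{f}{1}\le\norm{f}{H^{1,q}}\le\norm{f}{F}\qquad\forall f\in F.
\end{equation}
A function $g$ in $L^q(M)$ (in $C_c(M)$, if $q=\infty$) that is supported in a ball $B$ and has integral $0$ is a multiple of an $F$-atom, and
\begin{equation}\label{f: one atom}
\norm{g}{F}\le\mu(B)^{1/q'}\,\norm{g}{q}.
\end{equation}

\begin{remark}\label{r: approx}
If $M$ is locally compact, then every $(1,\infty)$-atom $a$ is an $L^1$ limit of $\Fc$-atoms associated to the same ball $B$, which are real if $a$ is real. To see this, take $\varphi_n\in C_c(B)$ converging to $a$ in $L^1$. After truncation we may assume that $|\varphi_n|\le\mu(B)^{-1}$. Fix a real $\psi\in C_c(B)$ with integral $1$. The functions $\varphi_n-(\int\varphi_n\dmu)\,\psi$ have integral $0$, converge to $a$, and are bounded by $\mu(B)^{-1}+o(1)$. They become atoms on multiplication by suitable constants tending to $1$.
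\end{remark}

\begin{lemma}\label{l: trim}
Let $f,g_1,\dots,g_N$ be real integrable functions with integral $0$. Then $f=h_1+\dots+h_N+r$, where all the summands have integral $0$, and
$$
|h_j|\le|g_j|,\qquad |r|\le|f|,\qquad
\norm{r}{1}\le\norm{f-g_1-\dots-g_N}{1}.
$$
If $f$ and the $g_j$ are continuous, then so are $r$ and the $h_j$.
\end{lemma}

\begin{proof}
Set $u_0=f-g_1-\dots-g_N$, $u_j=g_j$ for $1\le j\le N$, and $u_{N+1}=-f$. These functions add up to $0$, so their positive and negative parts have the same sum $s=\sum_j u_j^+=\sum_j u_j^-$. Define $w_{jk}=u_j^+u_k^-/s$ where $s>0$, and $w_{jk}=0$ elsewhere. Then
$$
\sum_k w_{jk}=u_j^+\qquad\text{and}\qquad\sum_k w_{kj}=u_j^-.
$$

On the vertices $0,\dots,N+1$, give the directed edge $j\to k$ the weight $m_{jk}=\int w_{jk}\dmu$. Since $\int u_j\dmu=0$, the total weight leaving each vertex equals the total weight entering it. Therefore a walk along edges of positive weight can always be continued, until it closes a simple cycle $\gamma$. Subtract the least weight $c_\gamma$ on $\gamma$ from all the edges of $\gamma$. This preserves the balance at each vertex and removes an edge. Repeating until no edge is left, we obtain finitely many simple cycles such that
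$$
m_{jk}=\sum\{c_\gamma:\gamma\text{ contains the edge }j\to k\}.
$$

Let $\theta_{jk}\in[0,1]$ be the fraction of this sum that comes from cycles through the vertex $0$, with $\theta_{jk}=1$ if $m_{jk}=0$. Define
$$
v_j=\sum_k\theta_{jk}\,w_{jk}-\sum_k\theta_{kj}\,w_{kj}.
$$
Clearly $\sum_jv_j=0$, and $v_0=u_0$ because $\theta_{0k}=\theta_{k0}=1$. The two sums defining $v_j$ are nonnegative and at most $u_j^+$ and $u_j^-$, respectively. So they equal $v_j^+$ and $v_j^-$, and $v_j$ lies between $0$ and $u_j$ at every point. A simple cycle through $j$ leaves $j$ once and enters it once, whence
$$
\int v_j^+\dmu=\int v_j^-\dmu
=\sum\{c_\gamma:\gamma\text{ passes through $0$ and $j$}\}.
$$
The right hand side is largest for $j=0$. Thus $\int v_j\dmu=0$ and $\norm{v_j}{1}\le\norm{u_0}{1}$.

Now take $h_j=g_j-v_j$ and $r=-v_{N+1}$. These functions have integral $0$ and satisfy the three inequalities, and their sum is $g_1+\dots+g_N+v_0=f$. Finally, if the $u_j$ are continuous, then so are the $w_{jk}$; at the zeros of $s$ this follows from $0\le w_{jk}\le s$.
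\end{proof}

\section{The main result}

We first estimate remainders of the kind produced by Lemma~\ref{l: trim}.

\begin{proposition}\label{p: rem}
Let $f\in F$, and let $r_1,r_2,\dots$ be functions with integral $0$ such that $|r_n|\le|f|$ and $\norm{r_n}{1}\to0$.
\begin{itemize}
\item[\rm(i)] If $q=\infty$, $M$ is locally compact and the $r_n$ are continuous, then
$$
\limsup_{n\to\infty}\norm{r_n}{F}\le D\,\norm{f}{1}.
$$
\item[\rm(ii)] If $q<\infty$, then $\norm{r_n}{F}\to0$.
\end{itemize}
\end{proposition}

\begin{proof}
Fix a ball $B$ containing the support $K$ of $f$. In case (ii), $\norm{r_n}{q}\to0$ by dominated convergence, and \eqref{f: one atom} gives the result.

In case (i), $K$ is compact. Given $\varepsilon>0$, cover $K$ by finitely many balls $Q$, so small that $Q^*\subseteq B$ and $|f|$ varies by at most $\varepsilon$ on $Q^*$. Go through these balls in order of decreasing radius, keeping each one that is disjoint from those already kept. This gives disjoint balls $Q_1,\dots,Q_m$ such that the $Q_i^*$ cover $K$. Take a partition of unity on $K$: functions $\phi_i\in C_c(Q_i^*)$ with $0\le\phi_i\le1$ and $\sum_i\phi_i=1$ on $K$. Discard those that vanish identically, and write
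\begin{equation}\label{f: split}
r_n=\sum_i(r_n-c_{n,i})\,\phi_i+\sum_i c_{n,i}\,\phi_i,
\qquad c_{n,i}=\frac{\int r_n\phi_i\dmu}{\int\phi_i\dmu}.
\end{equation}
Each term of the first sum has integral $0$, and hence so does the second sum as a whole. By \eqref{f: one atom},
$$
\norm{r_n}{F}\le\sum_i\mu(Q_i^*)\Bigl(\sup_{Q_i^*}|f|+|c_{n,i}|\Bigr)
+\mu(B)\sum_i|c_{n,i}|.
$$
Since $c_{n,i}\to0$ for each $i$,
$$
\limsup_{n\to\infty}\norm{r_n}{F}
\le D\sum_i\int_{Q_i}(|f|+\varepsilon)\dmu
\le D\,\norm{f}{1}+D\,\varepsilon\,\mu(B).
$$
It remains to let $\varepsilon\to0$.
\end{proof}

\begin{theorem}[Mauceri--Meda]\label{t: main}
Let $M$ be a space of homogeneous type.
\begin{itemize}
\item[\rm(i)] When $M$ is locally compact,
$$
\norm{f}{H^1}\le\norm{f}{\Fc}\le2(1+D)\,\norm{f}{H^1}
\qquad\forall f\in\Fc(M).
$$
\item[\rm(ii)] When $1<q<\infty$,
$$
\norm{f}{H^{1,q}}\le\norm{f}{F^q}\le2\,\norm{f}{H^{1,q}}
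\qquad\forall f\in F^q(M).
$$
\end{itemize}
\end{theorem}

\begin{proof}
The left hand inequalities are in \eqref{f: trivial}. The coefficients in an atomic decomposition can be taken nonnegative, and the real and imaginary parts of an atom are atoms of the same kind. So it suffices to prove the right hand inequalities for real $f$, without the factor $2$, and to consider decompositions $f=\sum_k\lambda_ka_k$ with $\lambda_k\ge0$ and real $(1,q)$-atoms $a_k$.

Fix such a decomposition. For each $n$ there are $N$ and real $F$-atoms $b_1,\dots,b_N$ with
$$
\norm{f-\lambda_1b_1-\dots-\lambda_Nb_N}{1}<1/n.
$$
Indeed, we take $b_k=a_k$ in case (ii), and use Remark~\ref{r: approx} in case (i). Lemma~\ref{l: trim}, with $g_k=\lambda_kb_k$, gives $f=h_1+\dots+h_N+r_n$, where $h_k$ is $\lambda_k$ times an $F$-atom. Hence
$$
\norm{f}{F}\le\sum_{k=1}^\infty\lambda_k+\norm{r_n}{F}.
$$
By the same lemma, the $r_n$ satisfy the hypotheses of Proposition~\ref{p: rem}. Let $n\to\infty$, and then take the infimum over the decompositions. In case (ii) we get $\norm{f}{F}\le\norm{f}{H^{1,q}}$. In case (i) we get $\norm{f}{F}\le\norm{f}{H^1}+D\norm{f}{1}\le(1+D)\norm{f}{H^1}$.
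\end{proof}

\begin{remark}
In part (ii) the doubling condition was not used. Moreover, the two norms there are equal, for complex $f$ as well. For if $S_N$ are the partial sums of a decomposition $f=\sum_k\lambda_ka_k$, then
$$
\norm{f}{F^q}\le\norm{S_N}{F^q}+2\,\norm{f-S_N}{H^{1,q}}
\le\sum_{k\le N}|\lambda_k|+2\sum_{k>N}|\lambda_k|,
$$
and we may let $N\to\infty$.
\end{remark}

\section{Locally doubling spaces}

In \cite[Thm~4.1]{MM} the equivalence of norms is extended to the Hardy spaces of \cite{CMM}. Our argument gives this equivalence too, and does not need the approximate midpoint property assumed there.

Let $(M,\rho)$ be a metric space, so that $\kappa=1$, and let $\mu$ be a regular Borel measure, positive and finite on balls. Assume that $\mu(B^*)\le D\mu(B)$ for balls of radius at most $1$. Define $H^{1,q}(M)$, $F^q(M)$ and $\Fc(M)$ as before, but admit only atoms associated to such balls.

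\begin{theorem}
Both parts of Theorem~\ref{t: main} hold in this setting, with the same constants.
\end{theorem}

\begin{proof}
The only difference is that \eqref{f: one atom} is now restricted to balls of radius at most $1$, and this affects only Proposition~\ref{p: rem}. The remainders $r_n=f-h_1-\dots-h_N$ to which the proposition is applied belong to $F$, so we may add this to its hypotheses.

In case (i), choose the balls $Q$ of radius at most $1/3$. The first sum in \eqref{f: split} is then estimated as before. In case (ii), $f$ is supported in a finite union of disjoint Borel sets, each contained in a ball of radius at most $1$. Let the $\phi_i$ be the indicator functions of those of positive measure. Then \eqref{f: split} holds almost everywhere, and each term of the first sum tends to $0$ in $L^q$, hence in $F$ by \eqref{f: one atom}.

In both cases the second sum in \eqref{f: split} is a difference of two elements of $F$. Thus it lies in the finite dimensional space $F\cap\operatorname{span}\{\phi_i\}$, which does not depend on $n$. It tends to $0$ in $L^1$, and therefore in $F$. So Proposition~\ref{p: rem} holds for these $r_n$, and the proof of Theorem~\ref{t: main} applies unchanged.
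\end{proof}

\end{document}
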